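\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}^{1,2}(\R^N)}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Rem}{Remark}[section]
\newtheorem*{Not}{Notations}

\begin{document}
\title[Asymptotics for the Brezis-Nirenberg problem: a short proof]
{A short proof of the blow-up asymptotics for the Brezis-Nirenberg problem with a subcritical perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least energy solutions of
\[
\begin{cases}
-\Delta u=u^{2^*-1}+\e u^{q-1},\quad u>0,&\text{in }\Omega,\\
\quad\ \ u=0,&\text{on }\partial\Omega,
\end{cases}
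\]
for $N\ge3$ and $\max\{2,\frac4{N-2}\}<q<2^*$. On star-shaped domains, Gao and Ma determined their profile, blow-up rate and energy as $\e\to0$. We give a short proof of this theorem, valid on every smooth bounded domain. A single conformally invariant integral inequality yields both the profile and the sharp pointwise bound, and the total flux through $\partial\Omega$ rules out boundary concentration. We then show that the blow-up point minimizes the Robin function, which answers a question of Gao and Ma.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the Brezis-Nirenberg problem
\begin{equation}\label{P}\tag{$P_\e$}
\begin{cases}
-\Delta u=u^{2^*-1}+\e u^{q-1},\quad u>0,&\text{in }\Omega,\\
\quad\ \ u=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
on a smooth bounded domain $\Omega\subset\R^N$. Here $N\ge3$, $2^*=\frac{2N}{N-2}$, $2\le q<2^*$ and $\e>0$. The energy functional and the least energy are
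\[
I_\e(u):=\frac12\|\nabla u\|_2^2-\frac1{2^*}\|u\|_{2^*}^{2^*}-\frac\e q\|u\|_q^q,\qquad
S_\e:=\inf_{u\in H^1_0(\Omega)\setminus\{0\}}\ \max_{t\ge0}I_\e(tu).
\]
Let $S$ be the best constant in the Sobolev inequality $S\|u\|_{2^*}^2\le\|\nabla u\|_2^2$ on $\D$.

Existence goes back to Brezis and Nirenberg \cite[Section 2]{BN}. If $q>\max\{2,\frac4{N-2}\}$, then for every $\e>0$
\begin{equation}\label{BN}
0<S_\e<\tfrac1NS^{N/2},
\end{equation}
and \eqref{P} has a solution $u_\e\in C^2(\bar\Omega)$ with $I_\e(u_\e)=\max_{t\ge0}I_\e(tu_\e)=S_\e$. Any such solution is called a least energy solution.

The limit $\e\to0$ is governed by the bubble
\[
U(x):=\left(\frac{N(N-2)}{N(N-2)+|x|^2}\right)^{\frac{N-2}2},\qquad
-\Delta U=U^{2^*-1},\qquad \|\nabla U\|_2^2=\|U\|_{2^*}^{2^*}=S^{N/2}.
\]
By the theorem of Aubin \cite{A} and Talenti \cite{T}, equality holds in the Sobolev inequality only for the functions $cU(\lambda(\cdot-a))$ with $c\in\R$, $\lambda>0$, $a\in\R^N$.

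The domain enters through the Dirichlet Green function $G$ of $-\Delta$ and the Robin function $R$. With $\omega_N$ the area of the unit sphere, we write
\[
\Phi(x):=\frac{1}{(N-2)\omega_N|x|^{N-2}},\qquad G(x,y)=\Phi(x-y)-H(x,y),\qquad R(x):=H(x,x)>0.
\]

For $q=2$ and $N\geq4$, Han \cite{Han} and Rey \cite{Rey1} confirmed the conjecture of Brezis and Peletier \cite{BP} that $u_\e$ concentrates at a critical point of $R$. This point is in fact a minimum point; see Takahashi \cite{Tak} and Frank, K\"onig and Kova\v r\'ik \cite{FKK}. For $q>2$, concentrating solutions were constructed by Molle and Pistoia \cite{MP}, and solutions with several peaks are studied in \cite{GM2,YZ}. The least energy solutions were analyzed by Gao and Ma \cite{GM}. Our aim is a simple proof of their result \cite[Theorem 1.1]{GM}, which we state without their hypothesis that $\Omega$ is star-shaped.

\begin{Thm}\label{T1}
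Let $N\ge3$, $q\in(\max\{2,\frac4{N-2}\},2^*)$, and let $\Omega\subset\R^N$ be a smooth bounded domain. Let $u_\e$ be a least energy solution of \eqref{P}, extended by zero, and let $M_\e:=\|u_\e\|_\infty=u_\e(x_\e)$. Every sequence $\e\to0$ has a subsequence along which the following hold.
\begin{enumerate}
\item $M_\e\to\infty$ and $\|\nabla u_\e\|_2^2/\|u_\e\|_{2^*}^2\to S$.
\item $M_\e^{-1}u_\e\big(x_\e+M_\e^{-(2^*-2)/2}\,\cdot\,\big)\to U$ in $\D$ and in $C^2_{loc}(\R^N)$.
\item For all $x\in\Omega$,
\[
u_\e(x)\le CM_\e\big(N(N-2)+M_\e^{2^*-2}|x-x_\e|^2\big)^{-\frac{N-2}2}.
\]
\item $x_\e\to x_0\in\Omega$ and $\nabla R(x_0)=0$. If this critical point is nondegenerate, and $q\ge\frac52$ in case $N=4$, then
\[
|x_\e-x_0|=O\big(\e^{\frac2{(N-2)q-4}}\big).
\]
\item $u_\e\to0$ in $C^1_{loc}(\bar\Omega\setminus\{x_0\})$, and $|\nabla u_\e|^2\stackrel{*}{\rightharpoonup}S^{N/2}\delta_{x_0}$ as Radon measures on $\bar\Omega$. With $\alpha_N:=(N(N-2))^{\frac{N-2}4}$ and $A:=\frac1N\alpha_N^{2^*}\omega_N$,
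\[
M_\e u_\e\to A\,G(\cdot,x_0)\quad\text{in }C^{1,\alpha}_{loc}(\bar\Omega\setminus\{x_0\})\text{ for every }\alpha\in(0,1).
\]
\item $\e M_\e^{q+2-2^*}\to\alpha_{N,q}R(x_0)$, where
\[
\alpha_{N,q}:=\frac{2q}{2^*-q}\,\frac{\alpha_N^{2^*}\omega_N}{N^2}\,
\frac{\Gamma(\frac{N-2}2q)}{\Gamma(\frac N2)\Gamma(\frac{N-2}2q-\frac N2)}.
\]
\item $\frac1NS^{N/2}-S_\e\sim\e^\theta$, where $\theta:=\frac{2N-4}{(N-2)q-4}=\frac2{q+2-2^*}$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Apart from linear elliptic theory, the proof uses only the existence result \eqref{BN}, the Aubin-Talenti theorem and the classical Poho\v zaev identity. As in \cite{Han,GM}, the blow-up rate and the equation $\nabla R(x_0)=0$ are read off from that identity. The other steps differ from \cite{GM} as follows.
\begin{enumerate}
\item In \cite{GM}, parts (2) and (3) rely on a Liouville theorem in the half-space, concentration-compactness and two rounds of Moser iteration. We absorb the perturbation at the outset into the inequality $u_\e\le(1+C\e)\,\Phi*u_\e^{2^*-1}$, and deduce both parts from it by the H\"older and Sobolev inequalities. The use of the Kelvin transform is due to Han \cite{Han}, and the absorption of a small critical term is in the spirit of Brezis and Kato \cite{BK}. Decay estimates based on integral equations appear in Choi and Kim \cite{CK}.
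\item In \cite{GM}, boundary concentration is excluded by expanding $u_\e$ on shrinking spheres and using the boundary asymptotics of $\nabla R$. We only compare the Poho\v zaev identity with the total flux of $u_\e$. For a related use of a Poho\v zaev identity in mean field equations, see Robert and Wei \cite{RW}.
\item In \cite{GM}, part (7) requires the Bahri-Coron decomposition and a remainder estimate with seven cases in $(N,q)$. We insert multiples of $u_\e$ into $I_0$ and $I_{2\e}$. This is a quantitative form of the usual proof that $S_\e$ is decreasing.
\item We include a proof of the estimate for $|x_\e-x_0|$, whose details are omitted in \cite{GM}.
\end{enumerate}
Gao and Ma also apply their theorem to uniqueness and nondegeneracy. We do not revisit those applications.
\end{Rem}

In \cite[Remark 1.4]{GM} it is asked whether $x_0$ minimizes $R$, as it does for $q=2$. Our second result, which is not needed for the first, gives the answer and the exact constant in part (7).

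\begin{Thm}\label{T2}
In Theorem \ref{T1} one has $R(x_0)=\min_\Omega R$, and
\[
\lim_{\e\to0}\e^{-\theta}\Big(\frac1NS^{N/2}-S_\e\Big)
=\Big(\frac1{2^*-q}-\frac12\Big)A^2\alpha_{N,q}^{-\theta}\big(\min_\Omega R\big)^{1-\theta}.
\]
\end{Thm}

Theorem \ref{T1} is proved in Section \ref{S2} and Theorem \ref{T2} in Section \ref{S3}. The Appendix contains the classical facts about $\Phi$ and $G$ that we use.

\begin{Not}
We set $p:=2^*-1$, so that $2^*/p$ is the exponent dual to $2^*$. Functions on $\Omega$ are extended by zero, and $\|\cdot\|_s$ is the norm of $L^s(\R^N)$. The outer unit normal to $\partial\Omega$ is $n$. Positive constants $c,C$ do not depend on $\e$, and, as in \cite{GM}, $a\sim b$ stands for $cb\le a\le Cb$.
\end{Not}

\section{Asymptotic behavior}\label{S2}

From now on the hypotheses of Theorem \ref{T1} are in force and $\e$ is small. After passing to a subsequence, $x_\e\to x_0\in\bar\Omega$.

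\subsection{Asymptotic behavior of \texorpdfstring{$u_\e$}{the solutions}}
Define
\[
\mu_\e:=M_\e^{\frac2{N-2}},\qquad v_\e(y):=M_\e^{-1}u_\e(x_\e+y/\mu_\e).
\]
Then $\mu_\e^2=M_\e^{2^*-2}$, $\mu_\e^N=M_\e^{2^*}$ and $0\le v_\e\le1=v_\e(0)$. Moreover $\|\nabla v_\e\|_2=\|\nabla u_\e\|_2$ and $\|v_\e\|_{2^*}=\|u_\e\|_{2^*}$.

\begin{Lem}\label{norms}
Both $\|\nabla u_\e\|_2^2$ and $\|u_\e\|_{2^*}^{2^*}$ tend to $S^{N/2}$.
\end{Lem}
\begin{proof}
Testing \eqref{P} with $u_\e$ gives $\|\nabla u_\e\|_2^2=\|u_\e\|_{2^*}^{2^*}+\e\|u_\e\|_q^q$. Thus
\[
S_\e=\tfrac1N\|u_\e\|_{2^*}^{2^*}+\big(\tfrac12-\tfrac1q\big)\e\|u_\e\|_q^q,
\]
and $\|u_\e\|_{2^*}^{2^*}<S^{N/2}$ by \eqref{BN}. Hence $\|u_\e\|_q^q\le C\|u_\e\|_{2^*}^2$ by H\"older's inequality, and Sobolev's inequality turns the first identity into $S\le\|u_\e\|_{2^*}^{2^*-2}+C\e$. Both limits follow.
\end{proof}

The next lemma removes the perturbation and the domain from the problem.

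\begin{Lem}\label{key}
$v_\e\le(1+C\e)\,\Phi*v_\e^p$ everywhere in $\R^N$.
\end{Lem}
\begin{proof}
The inequality is invariant under our rescaling, so we prove it for $u_\e$. The function $z:=\Phi*u_\e^p$ is positive and continuous, so $m:=\max_{\bar\Omega}u_\e/z$ is finite. By Lemma \ref{newton}(1) and Fubini's theorem, $\int_\Omega\Phi(x-y)z(y)\,dy\le Cz(x)$. Since $0\le G(x,y)\le\Phi(x-y)$ and $t^{q-1}\le t^p+t$ for $t\geq 0$, Green's representation gives
\[
u_\e(x)\le(1+\e)z(x)+\e\int_\Omega\Phi(x-y)u_\e(y)\,dy\le(1+\e+C\e m)z(x).
\]
Therefore $m\le1+\e+C\e m$, which proves the lemma.
\end{proof}

\begin{Prop}\label{profile}
$v_\e\to U$ in $\D$, and $\mu_\e\to\infty$.
\end{Prop}
\begin{proof}
By Lemma \ref{norms}, along a subsequence $v_\e\to V$ weakly in $\D$ and almost everywhere, with $0\le V\le1$ and $\|V\|_{2^*}^{p-1}\le S$. The functions $v_\e^p$ are bounded by $1$ and tend to $V^p$ almost everywhere and weakly in $L^{2^*/p}$. Since $\Phi\in L^1+L^{2^*}$, it follows that $\Phi*v_\e^p$ converges at every point to the continuous function $W:=\Phi*V^p$. Lemma \ref{key} now gives
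\[
V\le W\quad\text{a.e.},\qquad W(0)\ge1.
\]
As $V^p\in L^{2^*/p}$, the potential $W$ belongs to $\D$ and solves $-\Delta W=V^p$. Consequently
\[
S\|W\|_{2^*}^2\le\|\nabla W\|_2^2=\int_{\R^N}V^pW\le\|V\|_{2^*}^p\|W\|_{2^*}
\le S\|V\|_{2^*}\|W\|_{2^*}\le S\|W\|_{2^*}^2 .
\]
Equality holds throughout and $W\not\equiv0$. So $V=W$, and this function is a Sobolev extremal $cU(\lambda(\cdot-a))$. From $W\le1\le W(0)$ we get $c=1$ and $a=0$, and then $-\Delta W=W^p$ forces $\lambda=1$. Thus $V=U$, and the convergence is strong because $\|\nabla v_\e\|_2\to\|\nabla U\|_2$. Finally, $v_\e$ vanishes for $|y|\geq\mu_\e\operatorname{diam}\Omega$ while $U>0$, so $\mu_\e\to\infty$.
\end{proof}

\begin{Prop}\label{bound}
$v_\e\le CU$ in $\R^N$.
\end{Prop}
\begin{proof}
Let $g^*(y):=|y|^{2-N}g(y/|y|^2)$ denote the Kelvin transform. The function $U^*$ is bounded. So is each $v_\e^*$, because $v_\e$ is bounded and has compact support. By Lemma \ref{key} and Lemma \ref{newton}(2),
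\[
v_\e^*\le2\,\Phi*(v_\e^*)^p\le C\,\Phi*(U^*)^p+C\,\Phi*|v_\e^*-U^*|^p .
\]
We apply the inequality $\|\Phi*g^p\|_\infty\le C\|g\|_{2^*}^{p-1}\|g\|_\infty$ of Lemma \ref{newton}(3) to both terms. Since the Kelvin transform preserves the $L^{2^*}$ norm,
\[
\|v_\e^*\|_\infty\le C+C\|v_\e-U\|_{2^*}^{p-1}\big(\|v_\e^*\|_\infty+\|U^*\|_\infty\big).
\]
As $\|v_\e-U\|_{2^*}\to0$, we conclude that $\|v_\e^*\|_\infty\le C$. Hence $v_\e(y)\le\min\{1,C|y|^{2-N}\}\le CU(y)$.
\end{proof}

By dominated convergence and the Beta integral, for every $s>\frac N{N-2}$,
\begin{equation}\label{moments}
M_\e^{2^*-s}\int_\Omega u_\e^s=\int_{\R^N}v_\e^s\to K_s:=\int_{\R^N}U^s
=\alpha_N^{2^*}\omega_N\frac{\Gamma(\frac N2)\Gamma(\frac{N-2}2s-\frac N2)}{2\Gamma(\frac{N-2}2s)}.
\end{equation}
This applies to $s=p$, with $K_p=A$, and to $s=q$, since $(N-2)q>\max\{2N-4,4\}\ge N$.

\subsection{Blow-up rate and location of the blow-up point}
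We introduce the normalized source and boundary flux
\[
f_\e:=-M_\e\Delta u_\e=M_\e(u_\e^p+\e u_\e^{q-1})\ \text{ in }\Omega,\qquad
h_\e:=-M_\e\frac{\partial u_\e}{\partial n}\ \text{ on }\partial\Omega .
\]
The Poho\v zaev identity \cite{Poh} for \eqref{P}, multiplied by $M_\e^2$, reads
\begin{equation}\label{poh1}
\int_{\partial\Omega}h_\e^2\,(x-y)\cdot n\,dS_x=\frac{(N-2)(2^*-q)}q\,\e M_\e^2\int_\Omega u_\e^q
\qquad\text{for all }y\in\R^N.
\end{equation}
The right-hand side does not depend on $y$, so
\begin{equation}\label{poh2}
\int_{\partial\Omega}h_\e^2\,n\,dS=0 .
\end{equation}
In the next statement $x_0$ may still lie on $\partial\Omega$, in which case $G(\cdot,x_0)=0$.

\begin{Prop}\label{green}
$M_\e u_\e\to A\,G(\cdot,x_0)$ in $C^{1,\alpha}_{loc}(\bar\Omega\setminus\{x_0\})$ for every $\alpha\in(0,1)$.
\end{Prop}
\begin{proof}
Proposition \ref{bound} gives $M_\e u_\e\le C|x-x_\e|^{2-N}$ and $M_\e u_\e^p\le C\mu_\e^{-2}|x-x_\e|^{-N-2}$. Together with $u_\e^{q-1}\le u_\e^p+u_\e$ and \eqref{moments} for $s=p$, this shows that
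\begin{equation}\label{mass}
\|f_\e-M_\e u_\e^p\|_1\to0,\qquad\int_\Omega f_\e\to A,\qquad
f_\e\to0\ \text{ in }L^\infty_{loc}(\bar\Omega\setminus\{x_0\}).
\end{equation}
Fix $\delta>0$ and write $M_\e u_\e(x)=\int_\Omega G(x,y)f_\e(y)\,dy$ for $|x-x_0|\ge2\delta$. The part of the integral outside $B(x_0,\delta)$ tends to $0$ uniformly, since $\int_\Omega G(x,y)\,dy\le C$. The rest tends to $AG(x,x_0)$ uniformly, by \eqref{mass} and the uniform continuity of $G$ away from the diagonal.

Thus $M_\e u_\e-AG(\cdot,x_0)$ and its Laplacian tend to $0$ in $L^\infty_{loc}(\bar\Omega\setminus\{x_0\})$. This function vanishes on $\partial\Omega\setminus\{x_0\}$, so the interior and boundary $W^{2,s}$ estimates \cite[Theorems 9.11 and 9.13]{GT}, with $s$ large, finish the proof.
\end{proof}

\begin{Prop}\label{interior}
$x_0\in\Omega$.
\end{Prop}
\begin{proof}
Suppose that $x_0\in\partial\Omega$. The compact set $\Sigma:=\{x\in\partial\Omega:n(x)\cdot n(x_0)\le\frac12\}$ does not contain $x_0$, so $h_\e\to0$ uniformly on $\Sigma$ by Proposition \ref{green}. By \eqref{poh2},
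\[
\int_{\partial\Omega}h_\e^2=\int_{\partial\Omega}h_\e^2\,\big(1-2n\cdot n(x_0)\big)\le3\int_\Sigma h_\e^2\to0 .
\]
Hence $\int_{\partial\Omega}h_\e\to0$. But the divergence theorem and \eqref{mass} give $\int_{\partial\Omega}h_\e=\int_\Omega f_\e\to A>0$.
\end{proof}

\begin{Prop}\label{rate}
$\nabla R(x_0)=0$ and $\e M_\e^{q+2-2^*}\to\alpha_{N,q}R(x_0)$.
\end{Prop}
\begin{proof}
Let $P(x,y):=-\partial G(x,y)/\partial n_x$ be the Poisson kernel. The last two propositions show that $h_\e\to AP(\cdot,x_0)$ uniformly on $\partial\Omega$. We pass to the limit in \eqref{poh2}, and in \eqref{poh1} with $y=x_0$. By Lemma \ref{robin} we obtain $\nabla R(x_0)=0$ and
\begin{equation}\label{qnorm}
\e M_\e^2\int_\Omega u_\e^q\to\frac q{2^*-q}A^2R(x_0).
\end{equation}
By \eqref{moments}, the left-hand side equals $\e M_\e^{q+2-2^*}(K_q+o(1))$, and $\frac{qA^2}{(2^*-q)K_q}=\alpha_{N,q}$.
\end{proof}

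\begin{Prop}\label{speed}
If $x_0$ is a nondegenerate critical point of $R$, and $q\ge\frac52$ in case $N=4$, then $|x_\e-x_0|\le C\mu_\e^{-1}\le C\e^{\frac2{(N-2)q-4}}$.
\end{Prop}
\begin{proof}
The second inequality follows from Proposition \ref{rate}, as does $\e M_\e^q\le C\mu_\e^2$. In every dimension the assumptions on $q$ give $(N-2)(q-1)\ge3$. So, with $r:=|y-x_\e|$, Proposition \ref{bound} yields
\[
f_\e(y)\le C\mu_\e^N(1+\mu_\e r)^{-N-2}+C\mu_\e^2(\mu_\e r)^{-3}.
\]
Fix a ball $B\subset\subset\Omega$ centered at $x_0$. The last bound shows that $\int_\Omega rf_\e\le C\mu_\e^{-1}$, and that $f_\e\le C\mu_\e^{-1}$ outside $B$. Uniformly for $x\in\partial\Omega$, the function $P(x,\cdot)$ is Lipschitz on $B$ and bounded in $L^1(\Omega)$. With $A_\e:=\int_\Omega f_\e$ we therefore have
\[
|h_\e(x)-A_\e P(x,x_\e)|\le\int_\Omega|P(x,y)-P(x,x_\e)|f_\e(y)\,dy\le C\mu_\e^{-1}.
\]
Inserting this into \eqref{poh2} and using Lemma \ref{robin}, we find $A_\e^2\,\nabla R(x_\e)=O(\mu_\e^{-1})$. Now $A_\e\to A>0$, and $|x_\e-x_0|\le C|\nabla R(x_\e)|$ by nondegeneracy.
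\end{proof}

\subsection{Asymptotic behavior of \texorpdfstring{$S_\e$}{the least energy}}
The Sobolev inequality can be written as
\begin{equation}\label{sob}
\max_{t\geq0}I_0(tw)=\frac1N\left(\frac{\|\nabla w\|_2}{\|w\|_{2^*}}\right)^N\ge\frac1NS^{N/2}
\qquad\text{for }w\in\D\setminus\{0\}.
\end{equation}

\begin{Prop}\label{energy}
$\frac1NS^{N/2}-S_\e\sim\e^\theta$.
\end{Prop}
\begin{proof}
By \eqref{qnorm} and Proposition \ref{rate}, $\e\|u_\e\|_q^q\sim M_\e^{-2}\sim\e^\theta$. This holds along a subsequence of every sequence $\e\to0$, and hence for all small $\e$. Let $s_\e$ and $t_\e$ be the maximum points of $t\mapsto I_0(tu_\e)$ and $t\mapsto I_{2\e}(tu_\e)$. Both tend to $1$ by Lemma \ref{norms}. Since $I_\e(tu_\e)\le S_\e$ for all $t\geq0$, \eqref{sob} and \eqref{BN} give
\begin{align*}
\tfrac1NS^{N/2}&\le I_0(s_\e u_\e)\le S_\e+\tfrac\e q s_\e^q\|u_\e\|_q^q\le S_\e+C\e^\theta,\\
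S_{2\e}&\le I_{2\e}(t_\e u_\e)\le S_\e-\tfrac\e q t_\e^q\|u_\e\|_q^q\le\tfrac1NS^{N/2}-c\e^\theta .
\end{align*}
It remains to replace $\e$ by $\e/2$ in the second line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (1) and the convergence in $\D$ in (2) follow from Lemma \ref{norms} and Proposition \ref{profile}. Since $x_0\in\Omega$ and $\mu_\e\to\infty$, the equation $-\Delta v_\e=v_\e^p+\e M_\e^{q-2^*}v_\e^{q-1}$ holds on any given ball for small $\e$. As $0\le v_\e\le1$, the interior $W^{2,s}$ and Schauder estimates bound $v_\e$ in $C^{2,\alpha}_{loc}(\R^N)$, which completes (2).

Part (3) is Proposition \ref{bound}. Parts (4) and (6) are Propositions \ref{interior}--\ref{speed}, and (7) is Proposition \ref{energy}. In (5), the first and last assertions follow from Proposition \ref{green}. The second holds because $|\nabla v_\e|^2\to|\nabla U|^2$ in $L^1(\R^N)$, $\mu_\e\to\infty$ and $x_\e\to x_0$.
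\end{proof}

\section{Minimality of the blow-up point}\label{S3}

We bound $S_\e$ from below by means of the Newtonian potential of $f_\e$, and from above by means of the projected bubbles of \cite{Rey2}. We keep the subsequence of Section \ref{S2} and put
\[
\beta_\e(\xi):=A^2R(\xi)M_\e^{-2},\qquad\gamma_\e:=\frac\e q\|u_\e\|_q^q .
\]
By \eqref{qnorm}, $\gamma_\e=\frac1{2^*-q}\beta_\e(x_0)+o(M_\e^{-2})$.

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Step 1.} We show that
\begin{equation}\label{lower}
S_\e\ge\tfrac1NS^{N/2}+\tfrac12\beta_\e(x_0)-\gamma_\e+o(M_\e^{-2}).
\end{equation}
Let $w:=M_\e^{-1}\Phi*f_\e\in\D$. In $\Omega$ we have $w=u_\e+\psi$, where $M_\e\psi=\int_\Omega H(\cdot,y)f_\e(y)\,dy\ge0$. Splitting this integral as in Proposition \ref{green}, we see that $M_\e\psi\to AH(\cdot,x_0)$ uniformly in $\Omega$. So, by \eqref{mass} and the convexity of $t^{2^*}$,
\begin{align*}
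\|\nabla w\|_2^2&=M_\e^{-1}\int_\Omega f_\e(u_\e+\psi)=\|\nabla u_\e\|_2^2+\beta_\e(x_0)+o(M_\e^{-2}),\\
\|w\|_{2^*}^{2^*}&\ge\int_\Omega(u_\e^{2^*}+2^*u_\e^p\psi)=\|u_\e\|_{2^*}^{2^*}+2^*\beta_\e(x_0)+o(M_\e^{-2}).
\end{align*}
By Lemma \ref{norms} and Sobolev's inequality both left-hand sides tend to $S^{N/2}$, so the maximum point $t$ of $I_0(tw)$ tends to $1$. Now \eqref{lower} follows from \eqref{sob}:
\[
\tfrac1NS^{N/2}\le I_0(tw)\le I_0(tu_\e)-\tfrac12\beta_\e(x_0)+o(M_\e^{-2})
\le S_\e+\gamma_\e-\tfrac12\beta_\e(x_0)+o(M_\e^{-2}).
\]

\textbf{Step 2.} We show that, for each fixed $\xi\in\Omega$,
\begin{equation}\label{upper}
S_\e\le\tfrac1NS^{N/2}+\tfrac12\beta_\e(\xi)-\gamma_\e+o(M_\e^{-2}).
\end{equation}
Let $Z:=M_\e U(\mu_\e(\cdot-\xi))$, let $\chi$ be the harmonic function in $\Omega$ equal to $Z$ on $\partial\Omega$, and let $\varphi:=Z-\chi\in H^1_0(\Omega)$. Then $0\le\varphi\le Z$. Since $M_\e Z\to A\Phi(\cdot-\xi)$ uniformly on $\partial\Omega$, the maximum principle gives $M_\e\chi\to AH(\cdot,\xi)$ uniformly in $\Omega$. Also $M_\e Z^p\stackrel{*}{\rightharpoonup}A\delta_\xi$ and $\int_\Omega Z^{2^*}=S^{N/2}+O(M_\e^{-2^*})$. Hence
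\begin{align*}
\|\nabla\varphi\|_2^2&=\int_\Omega Z^p(Z-\chi)=S^{N/2}-\beta_\e(\xi)+o(M_\e^{-2}),\\
S^{N/2}\geq\|\varphi\|_{2^*}^{2^*}&\ge\int_\Omega(Z^{2^*}-2^*Z^p\chi)=S^{N/2}-2^*\beta_\e(\xi)+o(M_\e^{-2}).
\end{align*}
The functions $M_\e^{-1}\varphi(\xi+\cdot/\mu_\e)$ are dominated by $U$ and tend to $U$ pointwise, so \eqref{moments} gives $\frac\e q\|\varphi\|_q^q=(1+o(1))\gamma_\e$. Thus the maximum point $t$ of $I_\e(t\varphi)$ tends to $1$, and
\[
S_\e\le I_\e(t\varphi)\le\Big(\frac{t^2}2-\frac{t^{2^*}}{2^*}\Big)S^{N/2}+\frac12\beta_\e(\xi)-\gamma_\e+o(M_\e^{-2}).
\]
The bracket is at most $\frac1N$, which proves \eqref{upper}.

\textbf{Step 3.} Comparing \eqref{lower} with \eqref{upper} gives $R(x_0)\le R(\xi)$ for every $\xi\in\Omega$. For $\xi=x_0$ we recover the expansion of \cite[Proposition 2.7]{GM},
\[
\frac1NS^{N/2}-S_\e=\Big(\frac1{2^*-q}-\frac12+o(1)\Big)A^2R(x_0)M_\e^{-2}.
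\]
Since $\e^{-\theta}M_\e^{-2}\to(\alpha_{N,q}R(x_0))^{-\theta}$, the stated limit holds along our subsequence. Its value does not depend on the subsequence, so it holds as $\e\to0$.
\end{proof}

\section{Appendix}

\subsection{The Newtonian potential}
The first fact below is the simplest form of the 3G inequality (see \cite{CZ}). The second is the conformal invariance used by Lieb \cite{L}, and the third follows from Hedberg's splitting \cite{Hed}.

\begin{Lem}\label{newton}
Let $g\ge0$ be measurable and $g^*(y):=|y|^{2-N}g(y/|y|^2)$.
\begin{enumerate}
\item $\int_\Omega\Phi(x-y)\Phi(y-\xi)\,dy\le C(\Omega)\,\Phi(x-\xi)$ for all $x\neq\xi$ in $\R^N$.
\item $\|g^*\|_{2^*}=\|g\|_{2^*}$ and $(\Phi*g^p)^*=\Phi*(g^*)^p$.
\item If $g\in L^{2^*}\cap L^\infty$, then $\|\Phi*g^p\|_\infty\le C(N)\|g\|_{2^*}^{p-1}\|g\|_\infty$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) One of $|x-y|$ and $|y-\xi|$ is at least $\frac12|x-\xi|$. So the integrand is at most $2^{N-2}\Phi(x-\xi)\big(\Phi(x-y)+\Phi(y-\xi)\big)$, and $\sup_x\int_\Omega\Phi(x-y)\,dy<\infty$.

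(2) Change variables by the inversion $y'=y/|y|^2$, using $dy'=|y|^{-2N}dy$, $|x'-y'|=\frac{|x-y|}{|x||y|}$ and $(N-2)p=N+2$.

(3) Split the convolution at radius $\rho$ and apply H\"older's inequality to the outer part:
\[
\Phi*g^p\le\|\Phi\|_{L^1(|y|<\rho)}\|g\|_\infty^p+\|\Phi\|_{L^{2^*}(|y|>\rho)}\|g\|_{2^*}^p
\le C\rho^2\|g\|_\infty^p+C\rho^{-\frac{N-2}2}\|g\|_{2^*}^p .
\]
For $g\neq0$, choose $\rho^{\frac{N-2}2}=\|g\|_{2^*}/\|g\|_\infty$.
\end{proof}

\subsection{Green function and Robin function}
We use the following standard properties of a smooth bounded domain. The function $G$ is symmetric and continuous on $\bar\Omega\times\bar\Omega$ off the diagonal. The function $H$ is smooth on $\bar\Omega\times\Omega$ and harmonic in each variable, and $0<H(x,y)\le\Phi(x-y)$. The Poisson kernel satisfies $0\le P(x,y)\le C|x-y|^{1-N}$. The next identities are due to Brezis and Peletier \cite{BP}.

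\begin{Lem}\label{robin}
For every $y\in\Omega$,
\[
\int_{\partial\Omega}P(x,y)^2\,n\,dS_x=\nabla R(y),\qquad
\int_{\partial\Omega}P(x,y)^2\,(x-y)\cdot n\,dS_x=(N-2)R(y).
\]
\end{Lem}
\begin{proof}
The operators $L_1:=\nabla_x+\nabla_y$ and $L_2:=(x-y)\cdot\nabla_x+(N-2)$ annihilate $\Phi(x-y)$, so $L_iH=-L_iG$ for $x\ne y$. For $x\in\partial\Omega$ we have $G=0$, $\nabla_yG=0$ and $\nabla_xG=-Pn$. Thus $L_1H$ and $L_2H$ are harmonic in $x$, with boundary values $Pn$ and $P\,(x-y)\cdot n$. Their values at $x=y$ are $\nabla R(y)$ and $(N-2)R(y)$, and Poisson's formula gives both identities.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom., 11 (1976), pp. 573--598.
\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl., 58 (1979), pp. 137--151.
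\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math., 36 (1983), pp. 437--477.
\bibitem{BP} H. Brezis and L. A. Peletier, \emph{Asymptotics for elliptic equations involving critical growth}, in Partial Differential Equations and the Calculus of Variations, Vol. I, Birkh\"auser, Boston, 1989, pp. 149--192.
\bibitem{CK} W. Choi and S. Kim, \emph{Asymptotic behavior of least energy solutions to the Lane-Emden system near the critical hyperbola}, arXiv:1807.05596.
\bibitem{CZ} K. L. Chung and Z. Zhao, \emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, Berlin, 1995.
\bibitem{FKK} R. L. Frank, T. K\"onig and H. Kova\v r\'ik, \emph{Energy asymptotics in the Brezis-Nirenberg problem: the higher-dimensional case}, Math. Eng., 2 (2020), pp. 119--140.
\bibitem{GM} J. Gao and S. Ma, \emph{Asymptotic behavior for the Brezis-Nirenberg problem. The subcritical perturbation case}, arXiv:2502.16505.
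\bibitem{GM2} J. Gao and S. Ma, \emph{Asymptotic behavior of multi-peak solutions to the Brezis-Nirenberg problem. The sub-critical perturbation case}, arXiv:2502.16511.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.
\bibitem{Han} Z.-C. Han, \emph{Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 8 (1991), pp. 159--174.
\bibitem{Hed} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc., 36 (1972), pp. 505--510.
\bibitem{L} E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math., 118 (1983), pp. 349--374.
\bibitem{MP} R. Molle and A. Pistoia, \emph{Concentration phenomena in elliptic problems with critical and supercritical growth}, Adv. Differential Equations, 8 (2003), pp. 547--570.
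\bibitem{Poh} S. I. Poho\v zaev, \emph{On the eigenfunctions of the equation $\Delta u+\lambda f(u)=0$}, Dokl. Akad. Nauk SSSR, 165 (1965), pp. 36--39.
\bibitem{Rey1} O. Rey, \emph{Proof of two conjectures of H. Brezis and L. A. Peletier}, Manuscripta Math., 65 (1989), pp. 19--37.
\bibitem{Rey2} O. Rey, \emph{The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal., 89 (1990), pp. 1--52.
\bibitem{RW} F. Robert and J. Wei, \emph{Asymptotic behavior of a fourth order mean field equation with Dirichlet boundary condition}, arXiv:0706.0615.
\bibitem{Tak} F. Takahashi, \emph{On the location of blow up points of least energy solutions to the Brezis-Nirenberg equation}, Funkcial. Ekvac., 47 (2004), pp. 145--166.
\bibitem{T} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl., 110 (1976), pp. 353--372.
\bibitem{YZ} M. Yang and S. Zhao, \emph{Spectral analysis of multi-bubble solutions to the Brezis-Nirenberg problem}, arXiv:2610.27752.
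\end{thebibliography}

\end{document}
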